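\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.45cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmI}{Theorem (Corollary \ref{main})}
\newtheorem*{thmII}{Theorem (Theorem \ref{plancherel} and Corollary \ref{irred})}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\textnormal{St}}
\newcommand{\GL}{\textnormal{GL}}
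\newcommand{\SL}{\textnormal{SL}}
\newcommand{\PGL}{\textnormal{PGL}}
\newcommand{\cind}{\textnormal{c-ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Limit multiplicities modulo $p$]{Limit Multiplicities of mod-$p$ Representations of $\textnormal{PGL}_2(F)$ and the Congruence Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field with residue field of characteristic $p$. We compute the limit multiplicity of every finitely presented smooth mod-$p$ representation of $\PGL_2(F)$ along the derived $p$-series of an arithmetic lattice. We then show that, whenever $F\neq\qp$, congruence lattices obey a different law. An explicit admissible representation of length six has limit multiplicity zero along the derived $p$-series, while its multiplicity in the automorphic forms on any congruence lattice exceeds the rank of that lattice. The same holds for a $p$-adic Banach representation, and for the unitary group $\textnormal{U}(1,1)(E/F)$.
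\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible mod-$p$ representations of $\GL_2(\qp)$ were classified by Barthel--Livn\'e and Breuil (\cite{BL94}, \cite{Br03}). Abdellatif \cite{Ab14} and Kozio\l{} \cite{Ko16} extended the classification to $\SL_2(\qp)$ and $\textnormal{U}(1,1)(\mathbb{Q}_{p^2}/\qp)$, and in each case the resulting list can be matched with Langlands parameters. Over other local fields $F$ the picture changes. There are too many supersingular representations (\cite{BP12}), they are not finitely presented (\cite{Sc15}, \cite{Wu21}), and irreducible representations need not be admissible (see \cite{Ko26} and the references there). Attention has therefore turned to the representations which occur in spaces of automorphic forms, and one would like to know what distinguishes these spaces locally.

The simplest such spaces are the spaces $C^\infty(\Gamma\backslash G)$, where $G=\PGL_2(F)$ and $\Gamma$ is a congruence lattice coming from a quaternion algebra. They are defined and admissible for every lattice $\Gamma$, whether or not it is congruence. Here a lattice is always cocompact and torsion-free, and hence is a free group of some rank $r(\Gamma)$. For a representation $\pi$ of $G$ we put
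$$m_\Gamma(\pi):=\dim\Hom_G(\pi,C^\infty(\Gamma\backslash G)).$$

With complex coefficients, the growth of these numbers does not see the congruence condition. If $\pi$ has finite length and $\Gamma_i$ is a chain of normal subgroups of finite index with trivial intersection, then $m_{\Gamma_i}(\pi)/r(\Gamma_i)$ tends to a limit which is given by the Plancherel measure and does not depend on the chain. This is the limit multiplicity theorem of DeGeorge--Wallach \cite{DW78}; see \cite{GL18} for nonarchimedean fields.

In this article we study the same question with mod-$p$ and $p$-adic coefficients. We find that for $F\neq\qp$ the growth of multiplicities \emph{does} see the congruence condition.

We first determine what happens for lattices which are far from being congruence. Section 3 contains the necessary facts on modules over free groups. In Section 4 we apply them to the \emph{derived $p$-series} of a lattice, defined by $\Gamma_0=\Gamma$ and $\Gamma_{i+1}=\Gamma_i^p[\Gamma_i,\Gamma_i]$. We write $\ep$ for the Euler--Poincar\'e characteristic, normalized so that the Steinberg representation has $\ep(\St)=1$.

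\begin{thmII}
Let $F$ be any nonarchimedean local field, and let $(\Gamma_i)$ be the derived $p$-series of an arithmetic lattice in $G$. For every finitely presented smooth $\overline{\mathbb{F}}_p$-representation $\pi$ we have
$$\lim_{i\to\infty}\frac{m_{\Gamma_i}(\pi)}{r(\Gamma_i)}=\max_{\pi'}\ \ep(\pi/\pi'),$$
where $\pi'$ runs over the finitely generated subrepresentations of $\pi$. For every irreducible admissible $\pi$, finitely presented or not, the limit is $1$ if $\pi$ is a twist of $\St$ and $0$ otherwise.
\end{thmII}

In Section 5 we attach to a matrix $A$ of linear forms an extension $P_A$ of trivial representations by Steinberg representations. The number of available variables is the rank of $\Hom_{\textnormal{cts}}(F^\times,\zp)$. For $P_A$ the limit above turns out to be the \emph{noncommutative} corank of $A$. In Section 6 we show that on congruence lattices the multiplicity is instead governed by the \emph{commutative} corank of $A$, because the automorphic $\LL$-invariants commute with one another. The two coranks can differ as soon as there are three variables, that is, as soon as $F\neq\qp$. This gives the main result.

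\begin{thmI}
Suppose $F\neq\qp$. There is an admissible unitary $\qp$-Banach representation $\Pi$ of $G$, whose reduction $P$ modulo $p$ has length six, with the following properties.
\begin{enumerate}[(a)]
\item For every congruence lattice $\Gamma$ we have $m_\Gamma(P)\geq m_\Gamma(\Pi)=r(\Gamma)+3$.
\item Along the derived $p$-series of every arithmetic lattice, both $m_{\Gamma_i}(P)/r(\Gamma_i)$ and $m_{\Gamma_i}(\Pi)/r(\Gamma_i)$ tend to $0$.
\end{enumerate}
\end{thmI}

Thus the limit multiplicity property fails for $\PGL_2(F)$ with mod-$p$ and with $p$-adic coefficients, already for representations of finite length. The failure does not come from a specially constructed tower. It takes place on every congruence lattice at once, of any level and for any quaternion algebra. We deduce the same statement for $\textnormal{U}(1,1)(E/F)$ in Corollary \ref{unitary}.

In the appendix we translate the result into topology. We obtain a finite complex with free fundamental group whose second mod-$p$ Betti number is linear in the degree on all congruence covers, and sublinear along the derived $p$-series.

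Several ingredients are due to others.
\begin{itemize}
\item The extensions of Steinberg representations, and their use in defining $\LL$-invariants, go back to Breuil \cite{Br04} and Spie\ss{} \cite{Sp14}. Bergunde--Gehrmann \cite{BG18} relate them to the periods of Manin--Drinfeld \cite{MD73}. It is a familiar feature of that theory that multiplicity one makes an $\LL$-invariant a scalar on each automorphic representation.
\item Noncommutative rank originates in the work of Cohn and Amitsur. The examples we use are studied by Derksen--Makam \cite{DM18}.
\item The quantity $\ex_\Gamma$ of Section 3 is an analogue of Friedman's maximum excess \cite{Fr15}. Convergence in $p$-towers is known from \cite[Theorem 1.6]{BLLS14}, and the limits for free pro-$p$ groups are studied in \cite{JS19}. We include a direct proof of the statement we need.
\end{itemize}
The new points are the formula for the limit in terms of $G$-quotients, and the discrepancy on congruence lattices. We do not determine the mod-$p$ limit along congruence towers, for which we obtain only a lower bound. We also leave open whether a discrepancy occurs for $F=\qp$.

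\vspace{\baselineskip}
\noindent\textbf{Remark on Terminology.} The word ``multiplicity'' always refers to the dimension of a space of homomorphisms, and never to a Jordan--H\"older multiplicity. The condition $F\neq\qp$ allows $F$ to be any proper finite extension of $\qp$, or any local field of characteristic $p$.

\section{Notation}

Let $F$ be a nonarchimedean local field, with ring of integers $\oo$, uniformizer $\varpi$ and normalized valuation $\ord$. Its residue field has cardinality $q$ and characteristic $p$. Put $k:=\overline{\mathbb{F}}_p$, $G:=\PGL_2(F)$ and $K:=\PGL_2(\oo)$. The group $\GL_2(F)$ acts on functions of a row vector $v\in F^2$ by $(gf)(v)=f(vg)$, and we write $\PP$ for the space of lines in $F^2$.

Let $\tree$ be the Bruhat--Tits tree, and $x_0$ the vertex fixed by $K$. A \emph{lattice} is a torsion-free, discrete, cocompact subgroup $\Gamma$ of $G$. It acts freely on the vertices and edges of $\tree$, so it is free of finite rank $r(\Gamma)\geq2$. We set
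$$\vol(\Gamma):=r(\Gamma)-1.$$
If $\Gamma'\subset\Gamma$ has finite index, then $\vol(\Gamma')=[\Gamma:\Gamma']\vol(\Gamma)$.

The members $\Gamma_i$ of the derived $p$-series are normal subgroups of $\Gamma$ of $p$-power index. Their intersection is trivial, and every normal subgroup of $p$-power index contains one of them.

For a smooth $k$-representation $\pi$ of $G$, Frobenius reciprocity gives
$$m_\Gamma(\pi):=\dim_k\Hom_G(\pi,C^\infty(\Gamma\backslash G,k))=\dim_k\Hom_\Gamma(\pi,k).$$
For a unitary $\qp$-Banach representation $\Pi$, we let $m_\Gamma(\Pi)$ be the dimension of the space of continuous $G$-maps $\Pi\to C(\Gamma\backslash G,\qp)$. This is the space of continuous $\Gamma$-invariant linear forms on $\Pi$.

Let $L$ be a global field with a place $w$ such that $L_w=F$. Let $D$ be a quaternion division algebra over $L$ which is split at $w$ and ramified at every archimedean place. Such pairs $(L,D)$ exist for every $F$. Fix an isomorphism $D\otimes_LF\cong\textnormal{M}_2(F)$, so that $D^\times/L^\times$ becomes a dense subgroup of $G$.

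Let $\mathbf{Y}$ be the group of adelic points of $D^\times$ away from $w$ and the archimedean places. For a compact open subgroup $U\subset\mathbf{Y}$, let $\Gamma_U$ be the image of $D^\times\cap U$ in $G$. It is discrete and cocompact, and it is torsion-free when $U$ is small.

\begin{defi}
A lattice is \emph{congruence} if, for some choice of the above data, it lies in $D^\times/L^\times$ and contains some $\Gamma_U$. It is \emph{arithmetic} if it is commensurable with a congruence lattice.
\end{defi}

The commensurator of an arithmetic lattice contains $D^\times/L^\times$, and is therefore dense in $G$.

For a commutative ring $R$ let $\St_R:=C^\infty(\PP,R)/R$, and write $\St:=\St_k$. The representation $\St$ is irreducible and admissible (\cite{BL94}).

Let $C_0$ be the free abelian group on the vertices of $\tree$. Let $C_1$ be the group generated by the oriented edges $[x,y]$, subject to $[y,x]=-[x,y]$. Let $B_{xy}\subset\PP$ be the set of ends of the rays which begin with $[x,y]$. We have the standard exact sequences of free abelian groups
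\begin{equation}\label{res}
0\to C_1\to C_0\to\Z\to0,\qquad 0\to C_0\to C_1\to\St_\Z\to0.
\end{equation}
The maps in the second sequence are $x\mapsto\sum_y[x,y]$ and $[x,y]\mapsto 1_{B_{xy}}$.

We view linear forms on $\St_R$ as measures on $\PP$ of total mass zero. By \eqref{res}, the $\Gamma$-invariant measures are the $1$-cycles on the finite graph $\Gamma\backslash\tree$. Hence
\begin{equation}\label{cycles}
H(\Gamma):=\Hom_\Gamma(\St_\Z,\Z)\cong\Z^{r(\Gamma)},\qquad\Hom_\Gamma(\St_R,R)=H(\Gamma)\otimes R.
\end{equation}

\section{Modules over Free Groups}

Throughout this section $\Gamma$ is a free group on $\gamma_1,\ldots,\gamma_r$, we put $\gamma_0:=1$, and ``module'' means left $k[\Gamma]$-module.

\subsection{Preliminaries}
Every submodule of a free module is free; this holds over any field (\cite{Co64}, \cite{Le69}). A finitely presented module $M$ therefore has a resolution
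$$0\to k[\Gamma]^b\to k[\Gamma]^a\to M\to0.$$
We define
$$\chi_\Gamma(M):=a-b=\dim H_0(\Gamma,M)-\dim H_1(\Gamma,M).$$
This function is additive in short exact sequences.

\begin{lemm}\label{basic}
Let $M$ be a finitely presented module.
\begin{enumerate}[(a)]
\item If $N,N'\subset M$ are finitely generated, then so is $N\cap N'$, and
$$\chi_\Gamma(M/(N+N'))+\chi_\Gamma(M/(N\cap N'))=\chi_\Gamma(M/N)+\chi_\Gamma(M/N').$$
\item If $M$ has a presentation with $a$ generators and $b$ relations, then $a-b\leq\chi_\Gamma(M)\leq a$.
\item If $\Gamma'\subset\Gamma$ has finite index, then $\chi_{\Gamma'}(M)=[\Gamma:\Gamma']\chi_\Gamma(M)$.
\item If $V$ is a finite-dimensional module, then $\dim\Hom_\Gamma(M,V)\geq\chi_\Gamma(M)\dim V$.
\end{enumerate}
\end{lemm}

\begin{proof}
The preimage in $k[\Gamma]^a$ of a finitely generated submodule of $M$ is free of finite rank, so such a submodule is finitely presented. Hence the kernel $N\cap N'$ of $N\oplus N'\to N+N'$ is finitely generated, and (a) follows from additivity. Part (b) holds because a free module generated by $b$ elements has rank at most $b$. Parts (c) and (d) follow by restricting the resolution to $\Gamma'$ and by applying $\Hom_\Gamma(-,V)$ to it.
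\end{proof}

\begin{defi}
The \emph{excess} $\ex_\Gamma(M)$ of a finitely presented module $M$ is the maximum of $\chi_\Gamma(M/N)$ over all finitely generated submodules $N\subset M$.
\end{defi}

The maximum exists by Lemma \ref{basic}(b), and it is nonnegative.

\subsection{Generic Representations}
We shall use the following description of noncommutative rank.

\begin{theo}[\cite{FR04}, Theorem 1, and \cite{IQS17}; see \cite{DM18}, Lemma 1.8]\label{nc}
Let $\beta_0,\ldots,\beta_r:W_1\to W_2$ be linear maps of finite-dimensional $k$-vector spaces. There exist $n\geq1$ and $X_0,\ldots,X_r\in\textnormal{M}_n(k)$ such that
$$\frac1n\dim\ker\Big(\sum_j\beta_j\otimes X_j\Big)=\max_{Z\subset W_1}\Big(\dim Z-\dim\sum_j\beta_j(Z)\Big),$$
where $Z$ runs over all subspaces.
\end{theo}

\begin{lemm}\label{linear}
A finitely presented module $M$ is the cokernel of a map
$$k[\Gamma]\otimes S\to k[\Gamma]\otimes W,\qquad 1\otimes s\mapsto\sum_{j=0}^r\gamma_j\otimes\alpha_j(s),$$
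where $\alpha_j:S\to W$ are linear maps of finite-dimensional vector spaces.
\end{lemm}

\begin{proof}
Take a finite presentation with generators $e_1,\ldots,e_a$. Choose a ball $B\subset\Gamma$ about $1$ for the word metric such that the relations involve only elements $\gamma e_l$ with $\gamma\in B$. Use new generators $e_{\gamma,l}$ for $\gamma\in B$, and impose $e_{\gamma_j\gamma,l}=\gamma_je_{\gamma,l}$ whenever $\gamma$ and $\gamma_j\gamma$ both lie in $B$. These relations imply $e_{\gamma,l}=\gamma e_{1,l}$. The original relations become $k$-linear relations among the $e_{\gamma,l}$.
\end{proof}

In this notation, if $\gamma_j$ acts on a module $V$ by $X_j$, then
\begin{equation}\label{homker}
\Hom_\Gamma(M,V)=\ker\Big(\sum_j\alpha_j^*\otimes X_j:W^*\otimes V\to S^*\otimes V\Big).
\end{equation}

\begin{prop}\label{generic}
Let $M$ be finitely presented. Every finite-dimensional module $V$ satisfies $\dim\Hom_\Gamma(M,V)\geq\ex_\Gamma(M)\dim V$, and equality holds for some $V\neq0$.
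\end{prop}

\begin{proof}
The inequality is Lemma \ref{basic}(d), applied to the quotients of $M$.

Apply Theorem \ref{nc} to the maps $\alpha_j^*$. Let $c$ be the maximum occurring there, attained at $Z\subset W^*$. The condition $\dim\ker(\sum_j\alpha_j^*\otimes X_j)\leq cn$ is open and nonempty, so it is satisfied by invertible matrices $X_j$. Replacing $X_j$ by $X_jX_0^{-1}$, we may assume $X_0=1$. We obtain a module $V$ with $\dim\Hom_\Gamma(M,V)\leq c\dim V$.

Let $N\subset M$ be generated by the image of $Z^\perp\subset W$. Then $M/N$ is generated by $W/Z^\perp$. The relation attached to $s\in S$ becomes trivial when $s$ is orthogonal to $\sum_j\alpha_j^*(Z)$. Thus $M/N$ has a presentation with $\dim Z$ generators and $\dim\sum_j\alpha_j^*(Z)$ relations. Lemma \ref{basic}(b) gives $c\leq\chi_\Gamma(M/N)\leq\ex_\Gamma(M)$.
\end{proof}

\subsection{The Derived $p$-Series}

\begin{prop}\label{tower}
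For every finitely presented module $M$ we have
$$\lim_{i\to\infty}\frac{\dim\Hom_{\Gamma_i}(M,k)}{[\Gamma:\Gamma_i]}=\ex_\Gamma(M).$$
\end{prop}

\begin{proof}
Put $R_i:=k[\Gamma/\Gamma_i]$, so that $\Hom_{\Gamma_i}(M,k)=\Hom_\Gamma(M,R_i)$. By Proposition \ref{generic}, each term of the sequence is at least $\ex_\Gamma(M)$.

Choose $V=k^n$, given by matrices $X_0=1,X_1,\ldots,X_r$, for which equality holds in Proposition \ref{generic}. Set
$$X_j(t):=1+t(X_j-1),\qquad\Phi(t):=\sum_j\alpha_j^*\otimes X_j(t).$$
The rank of $\Phi(t)$ over $k(t)$ is at least the rank of $\Phi(1)$. So its kernel over $k(t)$ has dimension at most $n\ex_\Gamma(M)$.

For $l\geq1$, let $\gamma_j$ act on $V_l:=(k[t]/t^l)^n$ by $X_j(t)$. By \eqref{homker} and the theory of elementary divisors over $k[[t]]$, there is a constant $C$, independent of $l$, such that
$$\dim\Hom_\Gamma(M,V_l)\leq ln\ex_\Gamma(M)+C.$$

The matrices $X_j(t)$ are congruent to $1$ modulo $t$ and have coefficients in a finite field. Hence $\Gamma$ acts on $V_l$ through a finite $p$-group, and $\Gamma_i$ acts trivially for all large $i$. For such $i$ the module $R_i\otimes V_l$ is isomorphic to $R_i^{\oplus ln}$. On the other hand, all composition factors of $R_i$ are trivial, so $R_i\otimes V_l$ is a successive extension of $[\Gamma:\Gamma_i]$ copies of $V_l$. Left exactness of $\Hom_\Gamma(M,-)$ gives
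$$\frac{\dim\Hom_\Gamma(M,R_i)}{[\Gamma:\Gamma_i]}\leq\frac{\dim\Hom_\Gamma(M,V_l)}{ln}\leq\ex_\Gamma(M)+\frac{C}{ln}.$$
Now let $i$, and then $l$, tend to infinity.
\end{proof}

\section{Limit Multiplicities in $p$-Towers}

In this section $\Gamma$ is an arithmetic lattice, and $\mathscr{C}$ is the set of lattices commensurable with it. Representations are smooth, with coefficients in $k$.

\subsection{Finitely Presented Representations}
A representation is \emph{finitely presented} if it is the quotient of $\cind_K^G(V)$ by a finitely generated subrepresentation, for some finite-dimensional smooth representation $V$ of $K$.

The group $\Gamma$ acts freely on $G/K$ with finitely many orbits, so $\cind_K^G(V)$ is a free $k[\Gamma]$-module of finite rank. It follows that a representation is finitely generated (resp. finitely presented) over $G$ if and only if it is so over $k[\Gamma]$.

\begin{defi}
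For a finitely presented representation $\pi$, we set
$$\ep(\pi):=\frac{\chi_\Gamma(\pi)}{\vol(\Gamma)},\qquad e(\pi):=\max_{\pi'}\ \ep(\pi/\pi'),$$
where $\pi'$ runs over the finitely generated $G$-subrepresentations of $\pi$.
\end{defi}

By Lemma \ref{basic}(c), these numbers are the same for all lattices in $\mathscr{C}$. The sequences \eqref{res} show that $1$ and $\St$ are finitely presented, with
\begin{equation}\label{epvalues}
\ep(1)=-1,\qquad\ep(\St)=1.
\end{equation}

The excess of $\pi$ is defined using all finitely generated $\Gamma$-submodules. The next result shows that $G$-subrepresentations suffice.

\begin{prop}\label{equivariant}
For every finitely presented $\pi$ we have $\ex_\Gamma(\pi)=e(\pi)\vol(\Gamma)$.
\end{prop}

\begin{proof}
Let $\mathscr{S}$ be the set of subspaces $N\subset\pi$ which are finitely generated $\Gamma'$-submodules for some $\Gamma'\in\mathscr{C}$. For such an $N$ put
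$$\epsilon(N):=\chi_{\Gamma'}(\pi/N)/\vol(\Gamma'),$$
which does not depend on $\Gamma'$. The commensurator of $\Gamma$ acts on $\mathscr{S}$ and preserves $\epsilon$. By Lemma \ref{basic}(a), the set $\mathscr{S}$ is closed under sums and intersections, and
\begin{equation}\label{modular}
\epsilon(N+N')+\epsilon(N\cap N')=\epsilon(N)+\epsilon(N').
\end{equation}

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$, and consider the finitely generated $\Gamma'$-submodules on which $\epsilon$ is as large as possible. They are permuted by $\Gamma$, and by \eqref{modular} they are closed under sums. Adding up the finitely many $\Gamma$-translates of one of them, we find one which is a $\Gamma$-submodule.

Every element of $\mathscr{S}$ is a finitely generated $\Gamma'$-submodule for some such $\Gamma'$. Hence $\epsilon$ has a maximum on $\mathscr{S}$, equal to $\ex_\Gamma(\pi)/\vol(\Gamma)$. Call $N\in\mathscr{S}$ \emph{optimal} if it attains this maximum. By \eqref{modular}, a finite sum of optimal subspaces is optimal.

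Let $N$ be optimal, and let $\pi'$ be the sum of the subspaces $cN$, where $c$ runs over the commensurator. Since the commensurator is dense and $\pi$ is smooth, $\pi'$ is the $G$-subrepresentation generated by $N$. It is finitely generated over $G$, and hence over $k[\Gamma]$. So it is the sum of the $\Gamma$-translates of finitely many of the $cN$. Each $cN$ is stable under a subgroup of finite index in $\Gamma$, and thus has only finitely many $\Gamma$-translates. Therefore $\pi'$ is a finite sum of optimal subspaces, and is optimal.
\end{proof}

\begin{theo}\label{plancherel}
Let $\pi$ be finitely presented. Then $m_{\Gamma'}(\pi)\geq e(\pi)\vol(\Gamma')$ for every $\Gamma'\in\mathscr{C}$, and along the derived $p$-series of $\Gamma$ we have
$$\lim_{i\to\infty}\frac{m_{\Gamma_i}(\pi)}{\vol(\Gamma_i)}=e(\pi).$$
\end{theo}

\begin{proof}
Combine Proposition \ref{equivariant} with Propositions \ref{generic} and \ref{tower}.
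\end{proof}

\subsection{Irreducible Representations}
We recall some results of Barthel--Livn\'e (\cite{BL94}, Proposition 8 and Theorems 19, 30 and 33).

Let $\sigma$ be an irreducible smooth representation of $K$. Write $\cind_K^G(\sigma)=\bigoplus_x\sigma_x$, the sum being over the vertices of $\tree$. The endomorphism algebra of this representation is $k[T]$, and the representation is free over $k[T]$. The operator $T$ is the sum of maps $T_{xy}:\sigma_x\to\sigma_y$ of rank one, indexed by the oriented edges.

Every irreducible admissible representation is a quotient of some
$$\pi(\sigma,a):=\cind_K^G(\sigma)/(T-a),\qquad a\in k.$$
If $a\neq0$, then either $\pi(\sigma,a)$ is irreducible, or its composition factors are a character and a twist of $\St$.

\begin{prop}\label{supersingular}
For every $\sigma$ we have $e(\pi(\sigma,0))=0$.
\end{prop}

\begin{proof}
We may replace $\Gamma$ by a subgroup of index at most two, and assume that $\Gamma\backslash\tree$ is bipartite. Let $\mathcal{E}$ be its set of edges. Each of its two classes of vertices has cardinality $n:=|\mathcal{E}|/(q+1)$. By Propositions \ref{generic} and \ref{equivariant}, it suffices to find a character $\psi:\Gamma\to k^\times$ with $\Hom_\Gamma(\pi(\sigma,0),\psi)=0$.

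The $\Gamma$-coinvariants of $\cind_K^G(\sigma)$ decompose as $\Sigma_0\oplus\Sigma_1$ according to the two classes of vertices, and $\dim\Sigma_0=\dim\Sigma_1=n\dim\sigma$. Each $e\in\mathcal{E}$ gives maps $T_e:\Sigma_0\to\Sigma_1$ and $T'_e:\Sigma_1\to\Sigma_0$ of rank one.

Given $t\in(k^\times)^{\mathcal{E}}$, choose a $k^\times$-valued function $\tau$ on the vertices of $\tree$ such that $\tau(y)=t_e\tau(x)$ whenever $[x,y]$ lies over $e$ and $x$ is in the first class. Then $\tau(\gamma x)=\psi(\gamma)\tau(x)$ for a character $\psi$. Multiplication by $\tau$ identifies $\Hom_\Gamma(\pi(\sigma,0),\psi)$ with the dual of the cokernel of
$$\sum_et_eT_e\ \oplus\ \sum_et_e^{-1}T_e'.$$
By symmetry, it is enough to show that the polynomial $\det(\sum_et_eT_e)$ is nonzero.

Write $T_e=u_e\otimes\varphi_e$ with $u_e\in\Sigma_1$ and $\varphi_e\in\Sigma_0^*$. For $S\subset\mathcal{E}$, let $\rho_0(S)$ and $\rho_1(S)$ be the ranks of $\{\varphi_e\}_{e\in S}$ and $\{u_e\}_{e\in S}$. We claim that
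\begin{equation}\label{dense}
\rho_0(S),\ \rho_1(S)\ \geq\ |S|\,\frac{\dim\sigma}{q+1}.
\end{equation}

Both ranks are sums over vertices, so we may suppose that $S$ is a set of edges of $\tree$ at one vertex $x$. The stabilizer of $x$ acts transitively on the $q+1$ edges at $x$, and permutes the corresponding lines in the irreducible representation $\sigma_x^*$ (resp. $\sigma_x$). These lines therefore span. Choose a set $B$ of $\dim\sigma$ edges whose lines are independent. For each $h$ in the stabilizer, the rank of $S$ is at least $|hB\cap S|$. Averaging over $h$ gives \eqref{dense}.

Consequently $\rho_0(S)+\rho_1(\mathcal{E}\smallsetminus S)\geq n\dim\sigma$ for all $S$. Edmonds' matroid intersection theorem \cite{Ed70} says that the minimum of the left side is the largest size of a set which is independent for both $\rho_0$ and $\rho_1$. So there is a set $S$ for which $\{\varphi_e\}_{e\in S}$ and $\{u_e\}_{e\in S}$ are both bases. By the Cauchy--Binet formula, the monomial $\prod_{e\in S}t_e$ occurs in $\det(\sum_et_eT_e)$ with nonzero coefficient.
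\end{proof}

\begin{coro}\label{irred}
Let $\pi$ be irreducible and admissible. Then $m_{\Gamma_i}(\pi)/\vol(\Gamma_i)$ tends to $1$ if $\pi$ is a twist of $\St$, and to $0$ otherwise.
\end{coro}

\begin{proof}
A character has multiplicity at most $1$. A twist of $\St$ is finitely presented with $\ep=1$, so it has $e=1$. If $\pi\cong\pi(\sigma,a)$ with $a\neq0$, then $\ep(\pi)=0$ because $T-a$ is injective, and so $e(\pi)=0$. In the remaining case $\pi$ is a quotient of some $\pi(\sigma,0)$, and $m_{\Gamma_i}(\pi)\leq m_{\Gamma_i}(\pi(\sigma,0))$. The result follows from Theorem \ref{plancherel} and Proposition \ref{supersingular}.
\end{proof}

\section{Extensions of Steinberg Representations}

\subsection{The Representations $P_A$}
Let $d(F):=[F:\qp]$ if $F$ has characteristic zero, and $d(F):=\infty$ otherwise. The group $1+\varpi\oo$ surjects onto $\zp^d$ for every integer $d\leq d(F)$. Fix such a $d$. We may then choose continuous homomorphisms
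$$\lambda_0=\ord,\ \lambda_1,\ \ldots,\ \lambda_d:F^\times\to\zp$$
whose reductions modulo $p$ are linearly independent.

Let $A=(A_0,\ldots,A_d)$ be a family of linear maps $\Z^n\to\Z^s$. We define
\begin{eqnarray*}
\crk A&:=&\max_{a\in\qpb^{d+1}}\ \rank\Big(\sum_ja_jA_j\Big),\\
\ncrk A&:=&\min_{Z\subset k^n}\Big(n-\dim Z+\dim AZ\Big),
\end{eqnarray*}
where $AZ:=\sum_jA_j(Z)\subset k^s$. Note that the first rank is computed in characteristic zero and the second in characteristic $p$.

\begin{defi}
Let $R$ be $\zp$, $\qp$, or the discrete field $k$. Consider the pairs $(f,u)$, where $u\in R^n$ and $f:F^2\smallsetminus\{0\}\to R^s$ is a continuous function with
$$f(av)=f(v)+\sum_j\lambda_j(a)A_ju\qquad(a\in F^\times).$$
We let $P_A(R)$ be the module of such pairs, modulo the pairs $(f,0)$ with $f$ constant. We write $P_A:=P_A(k)$ and $\Pi_A:=P_A(\qp)$.
\end{defi}

The group $\GL_2(F)$ acts on $f$ and fixes $u$. Scalars act trivially, so $P_A(R)$ is a representation of $G$.

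Define $\ell:F^2\smallsetminus\{0\}\to F^\times$ by $\ell(a,b)=a$ if $|a|\geq|b|$, and $\ell(a,b)=b$ otherwise. This function is continuous and homogeneous of degree one. Put $f_j:=\lambda_j\circ\ell$. Then $u\mapsto(\sum_jf_jA_ju,u)$ is an $R$-linear section in the exact sequence
\begin{equation}\label{extension}
0\to(C(\PP,R)/R)^s\to P_A(R)\to R^n\to0.
\end{equation}

As $g\to1$, the function $\ell(vg)/\ell(v)$ tends to $1$ uniformly on $\PP$. Hence $P_A$ is smooth. It is an extension of $1^{\oplus n}$ by $\St^{\oplus s}$, so it is admissible and finitely presented. Moreover $P_A=P_A(\zp)\otimes_{\zp}k$, and $\Pi_A$ is an admissible unitary Banach representation with unit ball $P_A(\zp)$.

\begin{prop}\label{eofP}
We have $e(P_A)=s-\ncrk A$.
\end{prop}

\begin{proof}
Let $\pi'\subset P_A$ be a subrepresentation, with image $Z\subset k^n$. Since $\St$ is irreducible with endomorphism ring $k$, we have $\pi'\cap\St^{\oplus s}=\St\otimes Z'$ for a subspace $Z'\subset k^s$. By \eqref{epvalues},
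$$\ep(P_A/\pi')=(s-\dim Z')-(n-\dim Z).$$

We claim that $AZ\subset Z'$. Let $(f,u)\in\pi'$, and let $\varphi$ be a linear form on $k^s$ which vanishes on $Z'$. For each $g\in\GL_2(F)$, the function $\varphi\circ(gf-f)$ is a constant $c(g)$. The map $c$ is a homomorphism, so it vanishes on $\SL_2(F)$. That group is transitive on $F^2\smallsetminus\{0\}$, so $\varphi\circ f$ is constant. Hence $\sum_j\lambda_j(a)\varphi(A_ju)=0$ for all $a\in F^\times$. By the independence of the $\lambda_j$ modulo $p$, we get $\varphi(A_ju)=0$ for all $j$. This proves the claim.

Conversely, for any subspace $Z$, the pairs $(f,u)$ with $u\in Z$ and $f$ valued in $AZ$ give a subrepresentation with $Z'=AZ$. The result follows.
\end{proof}

\subsection{Periods}
Let $\Gamma$ be any lattice. A measure in $H(\Gamma)\otimes\zp$ integrates continuous $\zp$-valued functions on $\PP$, compatibly with reduction modulo $p$. For $g\in G$, the function $gf_j-f_j$ is a well-defined element of $C(\PP,\zp)/\zp$. We define
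$$\delta_j:H(\Gamma)\otimes\zp\to\Hom(\Gamma,\zp),\qquad\delta_j(\mu)(\gamma):=\int_{\PP}(\gamma f_j-f_j)\,d\mu.$$
The right side is additive in $\gamma$ because $\mu$ is invariant. The source and target of $\delta_j$ are both free of rank $r(\Gamma)$.

For the same reason, $\delta_j$ does not change when a continuous function on $\PP$ is added to $f_j$. In particular, we may replace $f_j$ by $gf_j$ for any $g\in\GL_2(F)$. This shows that $\delta_j$ is compatible with conjugation: its version for $g\Gamma g^{-1}$ satisfies
$$\delta_j(g\mu)(g\gamma g^{-1})=\delta_j(\mu)(\gamma).$$
It is clearly also compatible with restriction to subgroups of finite index.

\begin{lemm}\label{multformula}
Let $\Delta_A:=\sum_jA_j^\top\otimes\delta_j:(H(\Gamma)\otimes\zp)^s\to\Hom(\Gamma,\zp)^n$. Then
$$m_\Gamma(P_A)=n+\dim\ker(\Delta_A\otimes k),\qquad m_\Gamma(\Pi_A)=n+\dim\ker(\Delta_A\otimes\qp).$$
In particular $m_\Gamma(P_A)\geq m_\Gamma(\Pi_A)$.
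\end{lemm}

\begin{proof}
Let $R$ be $k$ or $\qp$. Using the section of \eqref{extension}, a continuous linear form on $P_A(R)$ consists of an $s$-tuple $\mu$ of measures (bounded, if $R=\qp$) and a linear form on $R^n$. It is $\Gamma$-invariant if and only if $\mu$ is invariant and kills $\sum_j(\gamma f_j-f_j)A_ju$ for all $\gamma$ and $u$. By \eqref{cycles}, this says that $\mu\in\ker(\Delta_A\otimes R)$. There is no condition on the linear form on $R^n$. The last assertion holds because the rank of a matrix over $\zp$ cannot increase on reduction.
\end{proof}

The following lemma is classical (\cite{MD73}).

\begin{lemm}\label{ordiso}
The map $\delta_0\otimes\qp$ is bijective.
\end{lemm}

\begin{proof}
The map $\delta_0$ is defined over $\Z$, so it suffices to prove that it is injective on $H(\Gamma)$. For a vertex $x$, represented by an $\oo$-module $\Lambda\subset F^2$, set
$$f_x(v):=\max\{l:v\in\varpi^l\Lambda\}.$$
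This function is well defined up to a constant. Modulo constants we have $f_{x_0}=f_0$ and $gf_x=f_{gx}$, and $f_y-f_x=1_{B_{xy}}$ when $x$ and $y$ are adjacent.

For $\mu\in H(\Gamma)$ put $h(x):=\int(f_x-f_{x_0})\,d\mu$. Then
$$h(\gamma x)-h(x)=\delta_0(\mu)(\gamma),\qquad h(y)-h(x)=\mu(B_{xy}).$$
Since $\mu$ has total mass zero, $h$ is harmonic. If $\delta_0(\mu)=0$, then $h$ descends to the finite connected graph $\Gamma\backslash\tree$, and is constant by the maximum principle. Thus $\mu=0$.
\end{proof}

\begin{defi}
We set $\LL_j:=\delta_0^{-1}\circ\delta_j\in\textnormal{End}(H(\Gamma)\otimes\qp)$. In particular $\LL_0=1$.
\end{defi}

Like the maps $\delta_j$, the operators $\LL_j$ are compatible with conjugation, and with the inclusions $H(\Gamma)\subset H(\Gamma')$ for $\Gamma'\subset\Gamma$ of finite index.

\section{Congruence Lattices}

\subsection{Commutativity}
So far we have not used the congruence condition. It enters through the multiplicity one theorem for $D^\times$, which states that an irreducible representation of the adelic group occurs at most once in the space of automorphic forms. See \cite[\S16]{JL70} and \cite{BR10} for number fields, and \cite{BR17} for function fields.

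\begin{prop}\label{commute}
If $\Gamma$ is a congruence lattice, then $\LL_1,\ldots,\LL_d$ are simultaneously diagonalizable on $H(\Gamma)\otimes\qpb$.
\end{prop}

\begin{proof}
Let $\mathcal{M}$ be the union of the spaces $H(\Gamma')\otimes\Q$, as $\Gamma'$ runs over the lattices commensurable with $\Gamma$. The group $D^\times$ acts on $\mathcal{M}$. By the compatibilities above, each $\LL_j$ defines a $D^\times$-equivariant endomorphism of $\mathcal{M}\otimes\qp$.

Let $\mathcal{H}$ be the space of functions $\phi:\mathbf{Y}\to\Hom(\St_\Q,\Q)$ which are right invariant under some compact open subgroup $U$, and which satisfy
$$\phi(\gamma y)=\gamma\phi(y)\qquad(\gamma\in D^\times,\ y\in\mathbf{Y}).$$
The measure $\phi(y)$ is fixed by $\Gamma_{yUy^{-1}}$, so it lies in $\mathcal{M}$. The set $D^\times\backslash\mathbf{Y}/U$ is finite, so the formation of $\mathcal{H}$ commutes with extension of scalars. The group $\mathbf{Y}$ acts on $\mathcal{H}$ by right translation, and $\phi\mapsto\LL_j\circ\phi$ is a $\mathbf{Y}$-equivariant endomorphism of $\mathcal{H}\otimes\qp$.

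Let $\mathcal{A}$ be the space of smooth complex functions on the compact quotient $D^\times\backslash(G\times\mathbf{Y})$. Sending $\phi$ to the map $f\mapsto\big((g,y)\mapsto\phi(y)(gf)\big)$ gives an isomorphism
$$\mathcal{H}\otimes\C\cong\Hom_G(\St_\C,\mathcal{A}).$$
The space $\mathcal{A}$ is the direct sum of those automorphic representations of $D^\times$ which are trivial at the archimedean places and have trivial central character at $w$. Thus $\mathcal{H}\otimes\C$ is the direct sum of the $\mathbf{Y}$-components of those among them whose component at $w$ is $\St_\C$. These are irreducible admissible representations of $\mathbf{Y}$. By multiplicity one they are pairwise nonisomorphic.

Choose an isomorphism of fields $\qpb\cong\C$. By Schur's lemma, each $\LL_j$ acts on each of these summands by a scalar. So the $\LL_j$ are simultaneously diagonalizable on $\mathcal{H}\otimes\qpb$.

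Finally, evaluation at $y=1$ is a map $\mathcal{H}\to\mathcal{M}$ which commutes with the $\LL_j$. Its image contains $H(\Gamma)$. Indeed, if $\Gamma\supset\Gamma_U$ and $\mu\in H(\Gamma)$, we may define $\phi(\gamma u):=\gamma\mu$ on $D^\times U$, and $\phi:=0$ elsewhere. Hence $H(\Gamma)\otimes\qpb$ is a stable subspace of a quotient of $\mathcal{H}\otimes\qpb$, and the result follows.
\end{proof}

\subsection{The Two Limits}

\begin{theo}\label{twolimits}
Let $A$ be a family of $d+1$ linear maps $\Z^n\to\Z^s$, with $d\leq d(F)$.
\begin{enumerate}[(a)]
\item For every congruence lattice $\Gamma$ we have
$$m_\Gamma(P_A)\geq m_\Gamma(\Pi_A)\geq n+(s-\crk A)\,r(\Gamma).$$
The second inequality is an equality if $\sum_ja_jA_j$ has the same rank for all nonzero $a\in\qpb^{d+1}$.
\item Along the derived $p$-series of every arithmetic lattice we have
$$\lim_{i\to\infty}\frac{m_{\Gamma_i}(P_A)}{r(\Gamma_i)}=s-\ncrk A.$$
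\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{ordiso}, the kernel of $\Delta_A\otimes\qp$ is the kernel of $\sum_jA_j^\top\otimes\LL_j$. Using Proposition \ref{commute}, choose a basis of common eigenvectors. Let $a^{(1)},\ldots,a^{(r(\Gamma))}\in\qpb^{d+1}$ be the systems of eigenvalues of $(\LL_0,\ldots,\LL_d)$. They are nonzero, since $\LL_0=1$. Lemma \ref{multformula} gives
$$m_\Gamma(\Pi_A)=n+\sum_{l=1}^{r(\Gamma)}\Big(s-\rank\sum_ja^{(l)}_jA_j\Big),$$
which implies (a). Part (b) follows from Theorem \ref{plancherel} and Proposition \ref{eofP}.
\end{proof}

We now need families $A$ for which the two ranks differ. The following one is treated in characteristic zero in \cite[Theorem 1.15]{DM18}.

\begin{lemm}\label{koszul}
Let $c\geq1$, and let $e_0,\ldots,e_{2c}$ be the standard basis of $\Z^{2c+1}$. Let
$$A_j:\textstyle\bigwedge^c\Z^{2c+1}\to\bigwedge^{c+1}\Z^{2c+1}$$
be exterior multiplication by $e_j$, so that $n=s=\binom{2c+1}{c}$. Then $\sum_ja_jA_j$ has rank $\binom{2c}{c}$ for every $a\neq0$, and $\ncrk A=s$.
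\end{lemm}

\begin{proof}
The first assertion is checked by taking $a$ to be a basis vector.

For the second, consider the function $Z\mapsto\dim Z-\dim AZ$ on subspaces of $\bigwedge^ck^{2c+1}$. We have $A(Z+Z')=AZ+AZ'$ and $A(Z\cap Z')\subset AZ\cap AZ'$. So the subspaces on which this function is maximal are closed under sums. The largest of them is stable under $\GL_{2c+1}(k)$.

The representation $\bigwedge^ck^{2c+1}$ is irreducible, because its weight spaces are lines which are permuted transitively by the Weyl group. The largest maximizing subspace is therefore $0$ or the whole space. The function vanishes on both, so its maximum is $0$.
\end{proof}

\begin{coro}\label{main}
Suppose $F\neq\qp$. Let $A$ be as in Lemma \ref{koszul}, with $2\leq 2c\leq d(F)$.
\begin{enumerate}[(a)]
\item For every congruence lattice $\Gamma$ we have
$$m_\Gamma(P_A)\geq m_\Gamma(\Pi_A)=s+\frac{c}{2c+1}\,s\,r(\Gamma).$$
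\item Along the derived $p$-series of every arithmetic lattice, $m_{\Gamma_i}(P_A)/r(\Gamma_i)$ and $m_{\Gamma_i}(\Pi_A)/r(\Gamma_i)$ tend to $0$.
\end{enumerate}
In particular, for $c=1$ the representation $P:=P_A$ has length six, and $\Pi:=\Pi_A$ satisfies $m_\Gamma(\Pi)=r(\Gamma)+3$ for every congruence lattice $\Gamma$.
\end{coro}

\begin{proof}
We have $s-\binom{2c}{c}=\frac{c}{2c+1}s$. Apply Theorem \ref{twolimits} and Lemma \ref{koszul}, together with the inequality $m_{\Gamma_i}(\Pi_A)\leq m_{\Gamma_i}(P_A)$ of Lemma \ref{multformula}.
\end{proof}

A congruence lattice $\Gamma_U$ has chains of normal congruence subgroups with trivial intersection, obtained by shrinking $U$. Along any such chain the limit multiplicity of $\Pi$ is $1$, whereas along the derived $p$-series of the same lattice it is $0$.

\subsection{The Group $\textnormal{U}(1,1)(E/F)$}
As in \cite{Ko16}, let $E/F$ be the unramified quadratic extension, and suppose that $F$ does not have characteristic $2$. The adjoint group of $G':=\textnormal{U}(1,1)(E/F)$ is $G$. The map $G'\to G$ has compact kernel, and its image is an open subgroup of finite index. We view $P$ and $\Pi$ as representations of $G'$. The length of $P$ is still six, since $\St$ remains irreducible (\cite[Section 4]{Ko16}).

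Let $\mathbf{U}$ be an anisotropic unitary group in two variables over $L$, compact at the archimedean places, with $\mathbf{U}(F)=G'$. The congruence subgroups of $\mathbf{U}(L)$, with level away from $w$, are discrete and cocompact in $G'$.

\begin{coro}\label{unitary}
Suppose $F\neq\qp$, and let $\Gamma$ be a torsion-free congruence subgroup of $\mathbf{U}(L)$. Then both assertions of Corollary \ref{main} hold for the multiplicities of $P$ and $\Pi$ in functions on $\Gamma\backslash G'$ and on $\Gamma_i\backslash G'$.
\end{coro}

\begin{proof}
The group $\Gamma$ maps isomorphically onto a lattice $\overline{\Gamma}\subset G$. Multiplicities are dimensions of spaces of invariant linear forms, so they are the same for $\Gamma$ and $\overline{\Gamma}$. It remains to see that $\overline{\Gamma}$ is congruence.

The derived group of $\mathbf{U}$ is the group $D^1$ of norm one elements in a quaternion algebra $D$ as in Section 2. Hence $\overline{\Gamma}\subset D^\times/L^\times$, and $\Gamma$ contains $D^1\cap U_0$ for some compact open $U_0\subset\mathbf{Y}$. Let $O$ be the group of elements of $L^\times$ which are units at all finite places other than $w$.

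The squares of the elements of $O\cap U_0$ form a subgroup of finite index in $O$. Every such subgroup contains a congruence subgroup of level prime to $w$. This is Chevalley's theorem \cite{Ch51} for number fields; for function fields $O$ is finite. So there is a compact open $U\subset U_0$ such that the reduced norm of each $x\in D^\times\cap U$ is of the form $z^2$ with $z\in O\cap U_0$. Then $z^{-1}x\in D^1\cap U_0$, and hence $\Gamma_U\subset\overline{\Gamma}$.
\end{proof}

\subsection{Remarks}
\noindent(1) For $c=1$, the kernel of $\sum_jA_j^\top\otimes\LL_j$ is given, up to signs, by the equations
$$\mu_1=\LL_1\mu_0,\qquad\mu_2=\LL_2\mu_0,\qquad\LL_1\mu_2=\LL_2\mu_1.$$
Hence for every lattice we have
$$m_\Gamma(\Pi)=3+\dim\ker(\LL_1\LL_2-\LL_2\LL_1).$$
The commutator vanishes on congruence lattices. By Corollary \ref{main}(b), it has asymptotically full rank along the derived $p$-series.

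\vspace{.5\baselineskip}
\noindent(2) Lemma \ref{multformula} gives the trivial bound $m_\Gamma(P_A)\leq n+s\,r(\Gamma)$. When $F$ has large degree or characteristic $p$, the discrepancy in Corollary \ref{main} is thus close to half of the largest conceivable value.

\vspace{.5\baselineskip}
\noindent(3) If $F=\qp$, then $d\leq1$ and there is at most one operator $\LL_1$ besides the identity. There is then no commutation relation to exploit, and the argument gives nothing for the groups classified in \cite{Br03}, \cite{Ab14} and \cite{Ko16}.

\appendix
\section{Relation to Homology Growth}

Let $X$ be a finite connected CW complex. Consider the covers of $X$ attached to a chain of normal subgroups of finite index in $\pi_1(X)$ with trivial intersection. L\"uck \cite{Lu94} proved that their rational Betti numbers, divided by the degree, converge to a limit which does not depend on the chain.

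The corresponding question for Betti numbers over $\fp$ is part of the Approximation Problem of \cite{Lu16}; see also \cite{Ja19}. For $p$-adic analytic towers the limit exists by \cite{BLLS14}. Corollary \ref{main} shows that, for the lattices considered here, all congruence covers deviate from the derived $p$-series.

For a subgroup $\Gamma'\subset\pi_1(X)$, we write $X_{\Gamma'}$ for the associated cover.

\begin{theo}
Suppose $F\neq\qp$, and let $\Gamma\subset G$ be a congruence lattice. There is a finite $3$-dimensional CW complex $X$ with fundamental group $\Gamma$ such that:
\begin{enumerate}[(a)]
\item $b_2(X_{\Gamma'};\fp)>\vol(\Gamma)[\Gamma:\Gamma']$ for every congruence lattice $\Gamma'\subset\Gamma$;
\item $b_2(X_{\Gamma_i};\fp)/[\Gamma:\Gamma_i]\to0$ along the derived $p$-series;
\item along every chain of normal congruence subgroups $\Gamma'$ with trivial intersection, the torsion subgroup of $H_2(X_{\Gamma'};\Z)$ has $p$-rank at least $(\vol(\Gamma)-o(1))[\Gamma:\Gamma']$.
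\end{enumerate}
\end{theo}

\begin{proof}
The representation $P$ has the model $P_0:=P_A(\zp)/p$ over $\fp$. By \eqref{res} and \eqref{extension}, this is a finitely presented $\fp[\Gamma]$-module. Choose a presentation with $a$ generators, and lift its relations to $\Z[\Gamma]^a$.

A wedge of $r(\Gamma)$ circles and $a$ two-spheres has fundamental group $\Gamma$ and second homotopy group $\Z[\Gamma]^a$. Let $X$ be obtained from it by attaching one $3$-cell along each lifted relation. The $2$-cells have zero boundary, so
$$H_2(X_{\Gamma'};\fp)=H_0(\Gamma',P_0).$$
This space has dimension $m_{\Gamma'}(P)$. Parts (a) and (b) now follow from Corollary \ref{main}.

By (b), the normalized second rational Betti numbers tend to $0$ along the derived $p$-series. By L\"uck's theorem they tend to $0$ along every normal chain with trivial intersection. Since $H_1(X_{\Gamma'};\Z)$ is free, the $p$-rank in (c) equals $b_2(X_{\Gamma'};\fp)-b_2(X_{\Gamma'};\Q)$. So (c) follows from (a).
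\end{proof}

No condition is placed on the level in (a) and (c). They apply to $p$-adic towers, to $\ell$-adic towers with $\ell\neq p$, and to the full congruence tower. The complex $X$ is not aspherical, so the theorem does not address the conjectures of \cite{Lu16} on aspherical spaces.

\end{document}
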